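\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\mathbb S^2}
\newcommand{\F}{\mathbb F}
\newcommand{\Qu}{\mathcal Q_8}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\ang}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The series of the sphere braid groups]{The lower central and derived series of the sphere braid groups via cyclic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gon\c{c}alves and Guaschi determined the lower central and derived series of the braid groups $B_n(\St)$ of the sphere, and gave presentations of their commutator subgroups. We give a short, elementary proof of these results. We regard the surface relation as the defining relation of a cyclic extension, which yields a single presentation of $\Gamma_2(B_n(\St))$ for all $n\geq 3$. For $n=4$, the decomposition $\Qu\rtimes\F_2$ is read off from a one-step recurrence. A quaternionic representation then splits the second derived subgroup as a direct product, which gives all of the later terms at once. We correct two relations in the original presentation for $n\geq 6$, and we also recover the corresponding theorem for the punctured sphere.
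\end{abstract}

\maketitle

\section*{Preface}

\subsection*{Generalities and definitions}

For a group $G$, set $\Gamma_1(G)=G^{(0)}=G$, $\Gamma_{i+1}(G)=[G,\Gamma_i(G)]$ and $G^{(i+1)}=[G^{(i)},G^{(i)}]$, where $[g,h]=ghg^{-1}h^{-1}$. We write $\F_2$ for the free group of rank~$2$, and
\[
\Qu=\ang{x,y\mid x^2=y^2,\ xyx^{-1}=y^{-1}}
\]
for the quaternion group of order~$8$. Given $x^2=y^2$, the second relation is equivalent to $(xy)^2=x^2$, and also to $(yx)^2=x^2$.

The braid group $B_n$ is defined by generators $\sigma_1,\ldots,\sigma_{n-1}$ and the \emph{Artin relations}
\[
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(\lvert i-j\rvert\geq 2),\qquad
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}.
\]
By Fadell and Van Buskirk~\cite{FVB}, $B_n(\St)$ is the quotient of $B_n$ by the \emph{surface relation}
\[
\sigma_1\cdots\sigma_{n-2}\sigma_{n-1}^2\sigma_{n-2}\cdots\sigma_1=1.
\]
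Its pure braid subgroup $P_n(\St)$ is the kernel of the natural map onto the symmetric group $S_n$.

\subsection*{Braid group series and earlier work}

Gorin and Lin~\cite{GL} found a presentation of $\Gamma_2(B_n)$, and showed that this group is perfect if $n\geq 5$; see~\cite{MR} for a detailed account. The sphere and the punctured sphere were treated by Gon\c{c}alves and Guaschi~\cite{GG}. Short arguments for the mere stabilisation of such series are by now well known, see~\cite{DPS} for the lower central series and~\cite[Remark~1.2]{O} for the derived series.

The substantial part of the problem is to describe $\Gamma_2(B_n(\St))$, above all for $n=4$. In~\cite{GG}, this is done by Reidemeister--Schreier rewriting followed by several pages of Tietze transformations. The derived series of $B_4(\St)$ is then computed term by term, using a general result on semi-direct products. Starting from the normal quaternion subgroup found in~\cite{GG} (see also~\cite{T}), Guaschi, Juan-Pineda and Mill\'an-L\'opez~\cite{GJM} later decomposed $B_4(\St)$ as an amalgam of two finite groups, and exhibited a subgroup $\Qu\times\F_2$ of finite index. This normal subgroup also has a geometric explanation in terms of the mapping class group of the four-punctured sphere~\cite[Section~2.2.5]{FM}. None of these results will be needed.

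\subsection*{Statement of the main results}

We prove Theorems~3, 4 and~9 of~\cite{GG}. The first two concern the sphere, and for them we assume only the above presentation of $B_n(\St)$.

\begin{thm}\label{th:lcs}
Let $n\geq 1$ and $G=B_n(\St)$. Then $\Gamma_k(G)=\Gamma_2(G)$ for all $k\geq 2$. Moreover:
\begin{enumerate}[(a)]
\item If $n\leq 2$ then $\Gamma_2(G)$ is trivial.
\item If $n=3$ then $\Gamma_2(G)\cong\Z_3$, and $G\cong\Z_3\rtimes\Z_4$ with non-trivial action.
\item If $n=4$ then $\Gamma_2(G)\cong\Qu\rtimes\F_2(a,b)$, where
\begin{equation}\label{eq:action}
axa^{-1}=y,\qquad aya^{-1}=xy,\qquad bxb^{-1}=yx,\qquad byb^{-1}=x.
\end{equation}
This group has a presentation with generators $g_1=\sigma_1^2\sigma_2\sigma_1^{-3}$, $g_2=\sigma_1^3\sigma_2\sigma_1^{-4}$ and $g_3=\sigma_3\sigma_1^{-1}$, and relations
\begin{equation}\label{eq:g}
\begin{gathered}
g_3^4=[g_3^2,g_1]=[g_3^2,g_2]=[g_3,g_2g_1]=1,\\
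g_1^{-1}g_3^{-1}g_1=g_2g_3g_2^{-1}=g_1g_3g_1^{-1}g_3.
\end{gathered}
\end{equation}
\item If $n=5$ (resp.\ $n\geq 6$) then $\Gamma_2(G)$ has the finite presentation of Proposition~\ref{prop:five} (resp.\ Proposition~\ref{prop:six}).
\end{enumerate}
\end{thm}

For $n\geq 6$, two of the relations printed in~\cite{GG} do not hold in $B_n(\St)$. Proposition~\ref{prop:six} is the corrected statement, see Remark~\ref{rem:correct}.

\begin{thm}\label{th:ds}
Let $n\geq 1$ and $G=B_n(\St)$.
\begin{enumerate}[(a)]
\item If $n\leq 2$ then $G^{(1)}$ is trivial. If $n=3$ then $G^{(1)}\cong\Z_3$ and $G^{(2)}$ is trivial.
\item If $n=4$ then the terms of the derived series and their successive quotients are:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
k & G^{(k)} & G^{(k)}/G^{(k+1)}\\ \hline
0 & G & \Z_6\\
1 & \Qu\rtimes\F_2 & \Z^2\\
2 & \Qu\rtimes\F_2^{(1)}\cong\Qu\times\F_2^{(1)} & \Z_2\times\Z_2\times\F_2^{(1)}/\F_2^{(2)}\\
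3 & \Z_2\times\F_2^{(2)} & \Z_2\times\F_2^{(2)}/\F_2^{(3)}\\
\geq 4 & \F_2^{(k-1)} & \F_2^{(k-1)}/\F_2^{(k)}
\end{array}
\]
The actions are given by~\eqref{eq:action} and its restriction. Further, $G^{(3)}\subseteq P_4(\St)$, and $G/G^{(2)}\cong\Z^2\rtimes\Z_6$, where a generator of $\Z_6$ acts by $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$.
\item If $n\geq 5$ then $G^{(2)}=G^{(1)}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:punct}
Let $n\geq 2$ and $G=B_m(\St\setminus\{x_1,\ldots,x_n\})$.
\begin{enumerate}[(a)]
\item If $m\geq 3$ then $\Gamma_3(G)=\Gamma_2(G)$.
\item If $m\geq 5$ then $G^{(2)}=G^{(1)}$.
\item If $m=4$ then $G^{(1)}/G^{(2)}\cong\Z^2$, and $G/G^{(2)}\cong(\Z^2\rtimes\Z)\times\Z^{n-1}\cong\Z^2\rtimes\Z^n$. For a suitable basis $\overline u,\overline v$ of $\Z^2$, the generator of $\Z$ acts by $\overline u\mapsto\overline v$, $\overline v\mapsto\overline v-\overline u$, and $\Z^{n-1}$ acts trivially.
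\end{enumerate}
\end{thm}

\subsection*{The method and its sources}

The surface relation says that $\sigma_1^{2n-2}$ is equal to a certain element of the commutator subgroup. The classical construction of cyclic extensions (see~\cite[Chapter~15]{H}) then gives a presentation of that subgroup immediately. We keep its relations indexed by $\Z$, so that they remain invariant under conjugation by $\sigma_1$. For $n=4$ they reduce to the recurrence~\eqref{eq:yi}, which supplies the quaternion relations, normality and the action. This replaces the rewriting and elimination in~\cite{GG}.

The generators $u_i,v_j$ and the relations (R1)--(R3) below go back to~\cite{GL}. The words $A$ and $c$, the use of $v_3$ in Lemma~\ref{lem:finite} and the quotient $B_3\times\Z^{n-1}$ in Section~\ref{sec:punct} come from~\cite{GG}. Lemma~\ref{lem:collapse} is essentially known (see~\cite{GL,GG,DPS,O}), as is the quaternionic solution of the braid relation (see~\cite{HS}, for example).

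\section{The lower central series of $B_n(\St)$}

\subsection{Generalities}

Let $F$ be the free group on $u_1,u_2$, and let $\alpha$ be its automorphism $u_1\mapsto u_2$, $u_2\mapsto u_1^{-1}u_2$. For $i\in\Z$, set $u_i=\alpha^{i-1}(u_1)$. Any two consecutive $u_i$ form a basis of $F$, and
\begin{equation}\label{eq:rec}
u_iu_{i+2}=u_{i+1}.
\end{equation}
Since $u_{i+1}u_{i+4}=u_iu_{i+2}u_{i+4}=u_iu_{i+3}$, the element $c=(u_iu_{i+3})^{-1}$ is independent of $i$, and so is fixed by $\alpha$. Taking $i=-1$ gives $c=u_2^{-1}u_{-1}^{-1}=u_2^{-1}u_1u_2u_1^{-1}\in F^{(1)}$. Applying the formula $u_{i+3}=u_i^{-1}c^{-1}$ twice gives
\begin{equation}\label{eq:six}
u_{i+6}=cu_ic^{-1}.
\end{equation}

Let $n\geq 3$. Let $E$ be the free group on $u_1,u_2,v_1,\ldots,v_{n-3}$, and extend $\alpha$ to $E$ by $\alpha(v_j)=v_j$. Set
\[
N=2n-2,\qquad A=v_1\cdots v_{n-4}v_{n-3}^2v_{n-4}\cdots v_1,\qquad w=A^{-1}c,
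\]
where $A=1$ if $n=3$. Note that $\alpha(w)=w$. Consider the following relations, where $i\in\Z$, and where relations involving a non-existent $v_j$ are omitted:
\begin{gather}
v_1,\ldots,v_{n-3}\text{ satisfy the Artin relations},\tag{R1}\\
u_iv_j=v_ju_{i+1}\quad(j\geq 2),\tag{R2}\\
u_iv_1u_{i+2}=v_1u_{i+1}v_1,\tag{R3}\\
wv_j=v_jw\quad(j\geq 1),\tag{R4}\\
wu_iw^{-1}=u_{i+N}.\tag{R5}
\end{gather}
Let $E\rtimes\ang t$ be the semi-direct product in which $t$ has infinite order and acts by $\alpha$.

\begin{lem}\label{lem:subst}
The substitution $\sigma_1=t$, $\sigma_2=u_1t$, $\sigma_{j+2}=v_jt$ identifies $B_n$ with the quotient of $E\rtimes\ang t$ by \textup{(R1)--(R3)}, and turns the surface relation into $t^N=w$. In particular, $B_3=F\rtimes\ang t$.
\end{lem}

\begin{proof}
Make this change of generators, and write $u_i=t^{i-1}u_1t^{1-i}$. The Artin relations that involve $\sigma_1$ become $tv_j=v_jt$ and $u_2t^3=u_1u_3t^3$, so they present $E\rtimes\ang t$. Those among $\sigma_3,\ldots,\sigma_{n-1}$ become (R1). Those between $\sigma_2$ and $\sigma_{j+2}$ become $u_1v_jt^2=v_ju_2t^2$ if $j\geq 2$, and $u_1v_1u_3t^3=v_1u_2v_1t^3$ if $j=1$. Their conjugates by the powers of $t$ are (R2) and (R3). Finally, the surface relator is
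\[
t\cdot u_1t\cdot At^{2n-6}\cdot u_1t\cdot t=u_2At^Nu_{-1},
\]
which is trivial precisely when $t^N=A^{-1}u_2^{-1}u_{-1}^{-1}=w$.
\end{proof}

\begin{prop}\label{prop:pres}
Let $n\geq 3$, and let $L$ be the quotient of $E$ by \textup{(R1)--(R5)}. Then $\Gamma_2(B_n(\St))=L$, and $B_n(\St)/L\cong\Z_N$ is generated by the coset of $t$.
\end{prop}

\begin{proof}
The relations are permuted by $\alpha$, so $\alpha$ induces an automorphism of $L$. As (R4) and (R5) follow from $t^N=w$, Lemma~\ref{lem:subst} shows that $B_n(\St)$ is the quotient of $L\rtimes\ang t$ by the normal closure of $z=w^{-1}t^N$. Now $z$ commutes with $t$ because $\alpha(w)=w$, and with $L$ by (R4) and (R5). So this normal closure is $\ang z$, which meets $L$ trivially. Hence $L$ embeds in $B_n(\St)$ as a normal subgroup with quotient $\Z_N$, and so contains the commutator subgroup. Conversely, the $\sigma_i$ are all conjugate, so the $u_i$ and $v_j$ belong to the commutator subgroup.
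\end{proof}

\begin{lem}\label{lem:collapse}
Let $G$ be any group containing elements $\sigma_1,\ldots,\sigma_{n-1}$ that satisfy the Artin relations.
\begin{enumerate}[(a)]
\item The $\sigma_i$ are all equal modulo $\Gamma_3(G)$.
\item If $n\geq 4$ then $\sigma_3$ and $\sigma_1$ are equal modulo $G^{(2)}$.
\item If $n\geq 5$ then the $\sigma_i$ are all equal modulo $G^{(2)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The braid relation shows that $\sigma_i$ and $\sigma_{i+1}$ are conjugate, and that they are equal in any quotient in which they commute. Modulo $\Gamma_3(G)$, the commutator $\sigma_i\sigma_{i+1}^{-1}$ is central, which gives~(a). Modulo $G^{(2)}$, the $u_i$ and $v_j$ commute, so (R3) and~\eqref{eq:rec} yield $v_1=1$, which is~(b). For~(c), continue modulo $G^{(2)}$. If $i\geq 3$ and $\sigma_i=\sigma_1$ then $\sigma_{i+1}$ commutes with $\sigma_i$, so is equal to it. Thus $\sigma_1=\sigma_3=\sigma_4=\cdots$. Finally $\sigma_2$ commutes with $\sigma_4=\sigma_1$, so $\sigma_2=\sigma_1$.
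\end{proof}

\subsection{The lower central series of $B_n(\St)$}\label{sec:lcs}

\begin{proof}[Proof of Theorem~\ref{th:lcs}]
By Lemma~\ref{lem:collapse}(a), $G/\Gamma_3(G)$ is cyclic. So $\Gamma_3(G)=\Gamma_2(G)$, and the series is constant from then on. Part~(a) holds because $G$ is cyclic if $n\leq 2$. Part~(d) is proved in Section~\ref{sec:pres}.

(b) If $n=3$ then $N=4$, $w=c$, and only (R5) is present. By~\eqref{eq:six}, it says that $\alpha^2$ is the identity, that is, $u_3=u_1$ and $u_4=u_2$. By~\eqref{eq:rec}, these two relations amount to $u_2=u_1^2$ and $u_1=u_2^2$. So $L=\ang{u_1}\cong\Z_3$, and $t$ acts by inversion. Since $c$ is a commutator in $L$, we have $t^4=c=1$, and the extension splits.

(c) Let $n=4$, so $N=6$. Set $x=v_1$ and $y_i=u_ixu_i^{-1}$. Then $w=x^{-2}c$, so by~\eqref{eq:six}, (R5) says that $x^2$ is central in $L$. By~\eqref{eq:rec}, the two sides of (R3) are $y_iu_{i+1}$ and $xy_{i+1}u_{i+1}$. Hence
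\begin{equation}\label{eq:yi}
y_i=xy_{i+1}.
\end{equation}
Setting $y=y_3$, we obtain $y_i=x^{3-i}y$. As $y$ and $xy=y_2$ are conjugates of $x$, we have $x^2=y^2=(xy)^2$. So $Q=\ang{x,y}$ is a quotient of $\Qu$. It is generated by $x$ and any one $y_i$, or by any two consecutive $y_i$. Since
\begin{equation}\label{eq:conj}
u_ixu_i^{-1}=y_i\quad\text{and}\quad u_iy_{i+2}u_i^{-1}=y_{i+1},
\end{equation}
$Q$ is normal in $L$, so it is the normal closure of $x$. Setting $x=1$ turns (R3)--(R5) into identities of $F$. Thus $L/Q=F$, and $L=Q\rtimes F$.

Take the basis $a=u_3=g_1$, $b=u_4=g_2$ of $F$. We have $y_4=x^{-1}y=yx$, $y_5=x^{-2}y=y^{-1}$ and $y_6=xy$. So~\eqref{eq:conj} says that $a$ acts by $x\mapsto y$, $y^{-1}\mapsto yx$, and that $b$ acts by $x\mapsto yx$, $xy\mapsto y^{-1}$. This is~\eqref{eq:action}.

To see that $Q$ has order~$8$, we map $G$ to the unit quaternions by
\[
\theta(\sigma_1)=\frac{1-\qi}{\sqrt2},\qquad
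\theta(\sigma_2)=\frac{1-\qk}{\sqrt2},\qquad
\theta(\sigma_3)=\frac{1+\qi}{\sqrt2}.
\]
If $e,f$ are anticommuting square roots of $-1$ then $(1+e)f(1+e)=2f$, and so $(1+e)(1+f)(1+e)=2(e+f)$ is symmetric in $e$ and $f$. Hence $\theta$ respects the Artin relations. It also respects the surface relation, because $\theta(\sigma_2)\theta(\sigma_3)^2\theta(\sigma_2)=\qi=\theta(\sigma_1)^{-2}$. Multiplying out,
\begin{equation}\label{eq:theta}
\theta(x)=\qi,\qquad \theta(a)=\tfrac12(1+\qi+\qj+\qk),\qquad \theta(b)=\tfrac12(1+\qi+\qj-\qk),
\end{equation}
and $\theta(y)=\theta(axa^{-1})=\qj$. So $\theta$ maps $Q$ isomorphically onto $\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$, and $L\cong\Qu\rtimes\F_2(a,b)$.

It remains to obtain the presentation~\eqref{eq:g}. On writing $g_1=a$, $g_2=b$, $g_3=x$ and $y=axa^{-1}$, its relations become
\[
x^4=1,\qquad x^2\text{ is central},\qquad byb^{-1}=x,\qquad a^{-1}x^{-1}a=bxb^{-1}=yx.
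\]
They imply that $x^2=y^2=(yx)^2$, since $y$ and $yx$ are conjugates of $x$. In the presence of these quaternion relations, $a^{-1}x^{-1}a=yx$ is equivalent to $aya^{-1}=xy$. Conversely, $x^2$ is central of order~$2$ in $\Qu\rtimes\F_2(a,b)$. So~\eqref{eq:g} is equivalent to the relations of $\Qu$ together with~\eqref{eq:action}.
\end{proof}

\section{The derived series of $B_n(\St)$}

\begin{proof}[Proof of Theorem~\ref{th:ds}]
Part~(a) follows from Theorem~\ref{th:lcs}. If $n\geq 5$ then $G/G^{(2)}$ is cyclic by Lemma~\ref{lem:collapse}(c), which gives part~(c).

Let $n=4$, and keep the notation of Section~\ref{sec:lcs}. We know that $G/G^{(1)}\cong\Z_6$ and $G^{(1)}=Q\rtimes F$. The subgroup $G^{(2)}$ contains $[a,y]=x$ and $[b,x]=y$. Hence $G^{(2)}=Q\rtimes F^{(1)}$, and $G^{(1)}/G^{(2)}=F/F^{(1)}\cong\Z^2$.

By~\eqref{eq:theta}, $\theta(G^{(1)})$ lies in the group formed by the $24$ Hurwitz units $\pm1,\pm\qi,\pm\qj,\pm\qk$ and $\frac12(\pm1\pm\qi\pm\qj\pm\qk)$, in which $\theta(Q)$ is normal of index~$3$. So $\theta(G^{(2)})=\theta(Q)$, and $(\theta\vert_Q)^{-1}\circ\theta$ is a retraction of $G^{(2)}$ onto its normal subgroup $Q$. Together with the projection onto $G^{(2)}/Q=F^{(1)}$, it defines an isomorphism $G^{(2)}\to Q\times F^{(1)}$. This isomorphism identifies
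\[
G^{(k)}\quad\text{with}\quad Q^{(k-2)}\times F^{(k-1)}\qquad\text{for all $k\geq 2$}.
\]
As $Q/Q^{(1)}\cong\Z_2\times\Z_2$, $Q^{(1)}\cong\Z_2$ and $Q^{(2)}$ is trivial, the rest of the table follows.

We have $G^{(3)}\subseteq P_4(\St)$ because $S_4^{(3)}$ is trivial. Lastly, $t^6=x^{-2}c\in G^{(2)}$, so $G/G^{(2)}$ is the semi-direct product of $F/F^{(1)}$ by the group $\Z_6$ generated by the coset of $t$. The matrix of $\alpha$ in the basis $(u_1,u_2^{-1})$ of $F/F^{(1)}$ is $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$.
\end{proof}

\section{The lower central and derived series of $B_m(\St\setminus\{x_1,\ldots,x_n\})$}\label{sec:punct}

The group $G=B_m(\St\setminus\{x_1,\ldots,x_n\})$ is the $m$-string braid group of the plane with $n-1$ punctures. By Lambropoulou~\cite[Theorem~3]{Lam}, it has a presentation with generators $\sigma_1,\ldots,\sigma_{m-1}$ and $\rho_1,\ldots,\rho_{n-1}$, whose relations are the Artin relations and
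\begin{equation}\label{eq:lam}
[\rho_i,\sigma_k]=1\ \ (k\geq 2),\qquad (\sigma_1\rho_i)^2=(\rho_i\sigma_1)^2,\qquad [\rho_i,\sigma_1\rho_r\sigma_1^{-1}]=1\ \ (r<i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:punct}]
Let $m\geq 3$. Once we impose $\sigma_1=\sigma_{m-1}$, relations~\eqref{eq:lam} say exactly that the $\rho_i$ are central. So any quotient of $G$ in which the $\sigma_i$ are all equal is Abelian, and parts~(a) and~(b) follow from Lemma~\ref{lem:collapse}.

If $m=4$, the quotient of $G$ by the relation $\sigma_1=\sigma_3$ is $B_3\times\Z^{n-1}=(F\rtimes\ang t)\times\Z^{n-1}$, whose commutator subgroup is $F$. The kernel of this quotient map lies in $G^{(2)}$ by Lemma~\ref{lem:collapse}(b). Hence $G^{(1)}/G^{(2)}\cong F/F^{(1)}$, and $G/G^{(2)}\cong(F/F^{(1)}\rtimes\ang t)\times\Z^{n-1}$. Taking $\overline u,\overline v$ to be the cosets of $u_1,u_2$ gives part~(c).
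\end{proof}

\section{Presentations for $\Gamma_2(B_n(\St))$, $n\geq 5$}\label{sec:pres}

To complete the proof of Theorem~\ref{th:lcs}, we discard all but finitely many of the relations of Proposition~\ref{prop:pres}, and put the result in the form used in~\cite{GG}. As braids, the generators are $u_i=\sigma_1^{i-1}\sigma_2\sigma_1^{-i}$ and $v_j=\sigma_{j+2}\sigma_1^{-1}$, and $w=\sigma_1^N$.

\begin{lem}\label{lem:finite}
Let $n\geq 5$. In the presentation of $L$, it suffices to impose \textup{(R1)}, each of \textup{(R2)} and \textup{(R5)} for two consecutive values of $i$, \textup{(R4)} for $j=1$, and \textup{(R3)} for $1\leq i\leq N$. If $n\geq 6$, it suffices to impose \textup{(R3)} for $i=1$.
\end{lem}

\begin{proof}
Each of (R2), for fixed $j$, and (R5) asserts that two homomorphisms defined on $F$ coincide, so need only be imposed on a basis of $F$.

Let $j\geq 2$. Then $v_j$ commutes with $c$ by (R2), because $\alpha(c)=c$. It commutes with $A$ by (R1), because conjugation by $v_{n-3}\cdots v_1$ sends $v_j$ to $v_{j-1}$, and conjugation by $v_1\cdots v_{n-3}$ sends it back. So (R4) is redundant for $j\geq 2$.

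Finally, conjugation by $w$ fixes $v_1$ and shifts the index $i$ in (R3) by $N$. If $n\geq 6$, conjugation by $v_3^{-1}$ fixes $v_1$ and shifts this index by~$1$.
\end{proof}

\begin{prop}\label{prop:five}
The group $\Gamma_2(B_5(\St))$ has a presentation with generators $w$, $u_1,\ldots,u_8$, $v_1,v_2$ and the following relations, in which $u_9$ and $u_{10}$ stand for $wu_1w^{-1}$ and $wu_2w^{-1}$:
\begin{gather*}
v_1v_2v_1=v_2v_1v_2,\qquad [w,v_1]=[w,v_2]=1,\qquad u_1v_2=v_2u_2,\qquad u_2v_2=v_2u_1^{-1}u_2,\\
u_iu_{i+2}=u_{i+1}\quad\text{and}\quad u_iv_1u_{i+2}=v_1u_{i+1}v_1\qquad(1\leq i\leq 8),\\
u_2v_1v_2^2v_1u_7w=1.
\end{gather*}
\end{prop}

\begin{proof}
The relations $u_iu_{i+2}=u_{i+1}$ express $u_3,\ldots,u_8$ as the corresponding words of $F$, and then say that conjugation by $w$ agrees with $\alpha^8$ on $u_1$ and $u_2$. Given this, $u_7w=wu_{-1}$, so the last relation is equivalent to $w=A^{-1}c$. Eliminating $w,u_3,\ldots,u_8$ leaves the relations of Lemma~\ref{lem:finite}, together with the redundant relation (R4) for $j=2$.
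\end{proof}

\begin{prop}\label{prop:six}
Let $n\geq 6$, and let $c=u_2^{-1}u_1u_2u_1^{-1}$. The group $\Gamma_2(B_n(\St))$ has a presentation with generators $u_1,u_2,v_1,\ldots,v_{n-3}$, whose relations are the Artin relations among the $v_j$,
\begin{gather*}
v_ju_2v_j^{-1}=u_1\quad\text{and}\quad v_ju_1v_j^{-1}=u_1u_2^{-1}\qquad(j\geq 2),\\
u_1v_1u_1^{-1}u_2=v_1u_2v_1,\qquad [A^{-1}c,v_1]=1,
\end{gather*}
and the appropriate one of the following pairs:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
\text{if $N=6k+6$:} & c^ku_1c^{-k}=A^{-1}u_1A, & c^ku_2c^{-k}=A^{-1}u_2A;\\
\text{if $N=6k+4$:} & c^ku_1c^{-k}=A^{-1}u_1^{-1}u_2A, & c^ku_2c^{-k}=A^{-1}u_2^{-1}u_1^{-1}u_2A;\\
\text{if $N=6k+2$:} & c^ku_1c^{-k}=A^{-1}u_2^{-1}c^{-1}A, & c^ku_2c^{-k}=A^{-1}u_2^{-1}u_1c^{-1}A.
\end{array}
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:finite}, taking $i=0,1$ in (R2). By~\eqref{eq:six}, after shifting the index, (R5) reads $u_{i+N-6}=A^{-1}u_iA$. Take $i=1,2$ in the first case, $i=3,4$ in the second, and $i=5,6$ in the third. The left-hand sides are then $u_{6k+1}=c^ku_1c^{-k}$ and $u_{6k+2}=c^ku_2c^{-k}$.
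\end{proof}

\begin{rem}\label{rem:correct}
Proposition~\ref{prop:six} differs in two places from the final presentation of~\cite[Chapter~4]{GG}, where $c$ is denoted by $y$. We refer here to the version of March 2006, and have not compared it with the journal version.

First, the relation $[c,v_1]=1$ is printed there in place of $[A^{-1}c,v_1]=1$. It fails in $B_n(\St)$ for all $n\geq 5$. Indeed, $c$ commutes with $\sigma_1$, and $c^{-1}=u_1u_4=p\sigma_1^{-4}$, where $p=\sigma_2\sigma_1^2\sigma_2$. So it would imply that $\sigma_3p\sigma_3^{-1}=p$. In the pure braid $p$, the third string encircles the first two, whereas in $\sigma_3p\sigma_3^{-1}$ the fourth string does so. Forgetting all strings except those numbered $1,2,3$ and $5$ would then give $p=1$ in $B_4(\St)$. But $\theta(p)=-\qi$.

Secondly, if $N=6k+4$, the left-hand side of the first relation of the pair is printed as $c^ku_1^{-1}c^{-k}$. Together with the correct relation, this would force $u_1^2=1$, whereas the permutation of $u_1$ is a $3$-cycle.
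\end{rem}

\end{document}
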